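# Cooperation Alignment for an Odd Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user Gaussian interference channel in which either the receivers or the transmitters cooperate over a backhaul. The tradeoff between degrees of freedom (DoF) and backhaul load is known for $K=3$ and for even $K$. For odd $K\ge5$, the best known scheme has been centralized processing. We show that five users can achieve one DoF each with load $3/2$ per user, whereas centralized processing needs $8/5$. The resulting tradeoff is optimal among linear alignment schemes. We also prove a new upper bound, valid for arbitrary schemes and every odd $K\ge5$. It reduces the uncertainty in the load needed for full DoF from order $1/K$ to $O(1/K^2)$. All results hold for both kinds of cooperation.

## I. Introduction

Consider $K$ transmitter–receiver pairs sharing a Gaussian interference channel, with a noiseless backhaul joining the nodes on one side. How much backhaul traffic does a given wireless rate require? At high power $P$ the answer is a function $\mathsf{DoF}^*(\alpha)$, the best per-user rate at per-user backhaul load $\alpha$, both measured in units of $\log P$.

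Ntranos, Maddah-Ali and Caire [1] introduced *cooperation alignment* and proved that $\mathsf{DoF}^*(\alpha)=\min\{1,\frac{1+\alpha}2\}$ for $K=3$. They asked whether larger networks can also do better than centralized processing, which gives
$$\mathsf{DoF}^*(\alpha)\ge\min\Big\{1,\ \frac12+\frac{K\alpha}{4(K-1)}\Big\}.\tag{1}$$
Kananian, Maddah-Ali and Khalaj [2] showed that (1) is tight for even $K$. For odd $K$ they proved
$$\mathsf{DoF}^*(\alpha)\le\min\Big\{1,\ \frac{K+1}{2K}\Big(1+\frac\alpha2\Big)\Big\}.\tag{2}$$
To our knowledge, neither bound has since been improved for any odd $K\geq5$.

This paper makes three contributions.

- We give a five-user scheme that beats (1) at every load for which (1) is below one. This answers the question of [1] affirmatively for $K=5$.
- We show that no linear alignment scheme for five users does better.
- We strengthen (2), for arbitrary schemes and every odd $K\ge5$.

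Let $\alpha_K$ be the least load giving one DoF per user. The bounds on it change as follows.

| $K$ | From [2] | This paper |
|---|---|---|
| $5$ | $[4/3,\ 8/5]$ | $[10/7,\ 3/2]$ |
| odd, $\ge7$ | $\big[\frac{2(K-1)}{K+1},\ \frac{2(K-1)}K\big]$ | $\big[\frac{2K(K-1)}{K^2+3},\ \frac{2(K-1)}K\big]$ |

We do not determine $\alpha_K$ exactly for unrestricted schemes.

*Related Work:* The two-user problem was treated by Wang and Tse [3]. Our modulation is real interference alignment [4], in its complex form [5]. Decoding sub-streams successively, with a channel parameter acting as a shift of the sub-stream index, comes from [6] and [1]. On the transmitter side we follow [1] in using the diagonalization idea of [7]. The converse of [2] cuts the network into two groups. Ours compares cuts of two different sizes, using entropy inequalities of Han's type [8].

Section II states the problem for receiver cooperation, Section III gives the results, and Section IV constructs the scheme. Section V treats transmitter cooperation and Section VI concludes. The upper bounds are proved in the appendices.

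## II. Cooperation at the Receiver Side: Problem Statement

### A. Channel Model

We use the model of [1]. The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$. Transmitter $i$ maps $W_i$ to a length-$n$ codeword $x_i$ of average power at most $P$. Receiver $i$ observes
$$y_i(t)=s_i(t)+z_i(t),\qquad s_i(t)=\sum_jh_{ij}x_j(t),$$
where the noises are i.i.d. $\mathcal{CN}(0,1)$. The matrix $\mathbf H=(h_{ij})$ is fixed and known to all nodes.

At time $t$, receiver $i$ sends each other receiver $j$ a symbol $m_{i\to j}(t)$ from a finite alphabet. This symbol is a function of the channel outputs and backhaul symbols that $i$ obtained before time $t$. After time $n$, receiver $i$ decodes $W_i$.

### B. Achievable Rates and Degrees of Freedom

Rates are achievable under the backhaul constraint $L$ if the error probability can be made to vanish as $n\to\infty$ while
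$$\frac1{nK}\sum_{i\ne j}H\big(m_{i\to j}(1),\dots,m_{i\to j}(n)\big)\le L .$$
For $L(P)/\log P\to\alpha$, we define $\mathsf{DoF}^*(\alpha)$ as the supremum of $\liminf_{P\to\infty}\sum_iR_i/(K\log P)$ over achievable rates.

A *linear alignment scheme* is specified by finite-dimensional rational vector spaces $\mathcal W_i$ of sub-streams and by $\mathbb Q$-linear encoders $x_i:\mathcal W_i\to\mathbb C^n$. Put $\mathcal W=\bigoplus_i\mathcal W_i$. We require the following.

- Each map $s_i:\mathcal W\to\mathbb C^n$ has rank at most $J$ over $\mathbb Q$.
- Each backhaul symbol is a rational number, computed $\mathbb Q$-linearly from the sender's $s_i$ and the symbols it has already received.
- Receiver $i$ recovers its own sub-streams linearly.

As usual in real alignment, the $J$ directions at a receiver share its signal space equally. A scheme with $M$ backhaul symbols is therefore assigned DoF $\dim\mathcal W/(KJ)$ and load $M/(KJ)$. The schemes of [1], [4] and this paper have this form.

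### C. General Position

All theorems hold for Lebesgue-almost every $\mathbf H\in\mathbb C^{K\times K}$. Let $K=2k+1$. Regard $x_i$ and $s_i$ as linear forms on $\mathbb C^K$, and put
$$\mathcal P_i=\operatorname{span}\{x_i,s_i\},\qquad \mathcal P_S=\sum_{i\in S}\mathcal P_i .$$
We assume that $\mathbf H$ is invertible and satisfies two conditions.

**(G1)** $\dim\mathcal P_S=\min\{2|S|,K\}$ for every $S$.

**(G2)** If $|T|=k-1$ and $j_1,j_2,j_3\notin T$ are distinct, then $\bigcap_{l=1}^3\mathcal P_{T\cup\{j_l\}}=\mathcal P_T$.

Condition (G1) holds when all minors of $\mathbf H$ are nonzero. For fixed $T,j_1,j_2,j_3$, condition (G2) says that three hyperplanes have independent normals. This is a Zariski-open condition, so one example shows that it holds almost everywhere. Take $s_{j_1}=x_{j_2}$, $s_{j_2}=x_{j_3}$, $s_{j_3}=x_{j_1}$, and let the $s_i$ with $i\in T$ be the $k-1$ coordinates indexed outside $T\cup\{j_1,j_2,j_3\}$.

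## III. Cooperation at the Receiver Side: Main Results

**Theorem 1 (Upper Bound).** For every odd $K\ge5$,
$$\mathsf{DoF}^*(\alpha)\le\min\Big\{1,\ \frac12+\frac{(K^2+3)\,\alpha}{4K(K-1)}\Big\}.$$

The proof is in Appendix A.

*Remark 1.* This bound is strictly smaller than (2) wherever it is below one. In terms of the total load of all $K$ users, no scheme with full DoF saves more than $6(K-1)/(K^2+3)$ over centralized processing. This quantity tends to zero, whereas the saving permitted by (2) tends to $2$.

**Theorem 2 (Achievability).** For $K=5$,
$$\mathsf{DoF}^*(\alpha)\ge\min\Big\{1,\ \frac12+\frac\alpha3\Big\}.$$

**Theorem 3 (Upper Bound for Linear Schemes).** For $K=5$, every linear alignment scheme with load $\alpha$ has DoF at most $\min\{1,\frac12+\frac\alpha3\}$.

Theorem 2 is proved in Section IV and Theorem 3 in Appendix B.

*Remark 2.* The curve in Theorem 2 is the optimal four-user curve of [2]. A fifth user can thus be added at no cost per user, just as a third can be added to two.

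### Illustrating Example

The following count motivates the scheme. Any three of the five nodes hold six linear forms in five unknowns, so these forms satisfy a linear relation, which we call a *check*.

Using the check on $\{i,4,5\}$, for $i\in\{1,2,3\}$, takes two transmissions. If both go through node $i$, that node learns node 4's term of the check. With these terms stored, each check on $\{i,j,4\}$, for $i,j\in\{1,2,3\}$, takes only one more transmission.

Five of these six checks determine the five unknowns at a total cost of $8$, the same as centralized processing. All six together cost $9$, and one is redundant. We remove the redundancy by applying every check to only $5/6$ of the sub-streams, for a total cost of $15/2$. The omitted sub-streams are staggered so that exactly five checks are available at each decoding step.

## IV. Cooperation Alignment (Proof of Theorem 2)

Interference alignment achieves DoF $1/2$ with no backhaul [4], [5]. By time sharing, it suffices to approach DoF $1$ with load $3/2$.

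### A. Six Checks

A *check* on a triple $\{i,j,l\}$ is a nonzero element $(f_i,f_j,f_l)\in\mathcal P_i\oplus\mathcal P_j\oplus\mathcal P_l$ with $f_i+f_j+f_l=0$. Every triple carries a check, and by (G1) its three components are nonzero. We will use the following property repeatedly.

$(\ast)$ *Checks on two different triples $\{i,j,l\}$ and $\{i,j,l'\}$ have linearly independent components at $j$.*

Indeed, a common component would lie in $\mathcal P_{\{i,j\}}\cap\mathcal P_{\{i,l\}}\cap\mathcal P_{\{i,l'\}}$, which is $\mathcal P_i$ by (G2). But $\mathcal P_i\cap\mathcal P_j=0$.

For $i=1,2,3$, write a check on $\{i,4,5\}$ as
$$C_i:\quad a_i+b_i+p_i=0,\qquad a_i\in\mathcal P_4,\ b_i\in\mathcal P_5,\ p_i\in\mathcal P_i .$$
By $(\ast)$, the node-4 component of a check on $\{i,j,4\}$ is a combination of $a_i$ and $a_j$ with both coefficients nonzero. After rescaling $C_2$ and then $C_3$, we can write these three checks as
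$$\begin{aligned}
C_4:&\quad a_2+q_{23}=a_3+q_{32},\\
C_5:&\quad a_1+q_{12}=a_2+q_{21},\\
C_6:&\quad a_3+q_{31}=\gamma a_1+q_{13},
\end{aligned}$$
with $q_{ij}\in\mathcal P_i$ and $\gamma\in\mathbb C$.

Each node owns three of the fifteen forms $a_i,b_i,p_i,q_{ij}$. Write a form $f$ owned by node $j$ as
$$f=\theta_f\,x_j-\theta'_f\,s_j.\tag{3}$$
Taking left side minus right side in each check, we obtain
$$\Gamma(\theta,\gamma)\,x=\Gamma(\theta',\gamma)\,s,$$
where $\Gamma(\cdot,\cdot)$ is a fixed $6\times5$ matrix of integer polynomials. Its $j$th column depends only on $\gamma$ and, linearly, on the three coefficients belonging to node $j$.

The next lemma lets us treat $\gamma$ and the fifteen $\theta_f$ as independent variables.

**Lemma 1.** Let $\omega=(\theta,\gamma,u)\in\mathbb C^{15}\times\mathbb C\times\mathbb C^{10}$. There are integer polynomials $\theta'_f(\omega)$ with the following properties. Put $\Gamma=\Gamma(\theta,\gamma)$ and $\Gamma'=\Gamma(\theta'(\omega),\gamma)$, and let $G$ and $G'$ consist of their first five rows.

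1. The polynomials $\det G$ and $\det G'$ are nonzero, and $\mathbf H(\omega)=G'^{-1}G$ satisfies $\Gamma'\mathbf H(\omega)=\Gamma$.
2. If $\Omega\subset\mathbb C^{26}$ has full measure, then almost every $\mathbf H$ equals $\mathbf H(\omega)$ for some $\omega\in\Omega$.

*Proof.* Let $\kappa$ be the vector of signed maximal minors of $\Gamma$, so that $\kappa^{\mathsf T}\Gamma=0$ and $\kappa_6=\pm\det G$. The condition $\kappa^{\mathsf T}\Gamma(\theta',\gamma)=0$ consists of five equations $v_j\cdot\theta'_{(j)}=0$. Here $\theta'_{(j)}$ lists the three coefficients of node $j$, and $v_j\in\mathbb Z[\theta,\gamma]^3$. Define
$$\theta'_{(j)}=\big(v_{j3}u_{j1},\ v_{j3}u_{j2},\ -v_{j1}u_{j1}-v_{j2}u_{j2}\big).\tag{4}$$
Then $\kappa^{\mathsf T}\Gamma'=0$ identically. Wherever $G$ and $G'$ are invertible, the first five rows of $\Gamma'\mathbf H(\omega)-\Gamma$ vanish by definition. The sixth vanishes because $\kappa_6\neq0$.

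Now take any $\mathbf H$ in general position, together with its checks $C_1,\dots,C_6$. We show that their coefficients have the form (4), with $G$ and $G'$ invertible.

The checks lie in the kernel of the sum map $\bigoplus_j\mathcal P_j\to(\mathbb C^5)^*$, which has dimension five. Hence there is a nontrivial relation $\sum_r\lambda_rC_r=0$. At each node $i\in\{1,2,3\}$, exactly three checks have a component, and these components are pairwise independent by $(\ast)$. The three corresponding $\lambda_r$ are therefore all zero or all nonzero. Any two of these nodes share a check, so all six $\lambda_r$ are nonzero.

Consequently any five checks are independent. Since $\Gamma(\theta,\gamma)=\Gamma(\theta',\gamma)\mathbf H$, the first five rows of each matrix are independent, and $\kappa$ is a nonzero multiple of $\lambda$. In particular, $v_j\cdot\theta'_{(j)}=0$ for all $j$.

It remains to see that $v_{j3}\ne0$. For $j\ne4$, the entries of $v_j$ are entries of $\kappa$ up to sign. For $j=4$, set
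$$C_4'=C_4-C_2+C_3,\qquad C_5'=C_5-C_1+C_2,\qquad C_6'=C_6-C_3+\gamma C_1 .$$
These have no component at node 4, and by $(\ast)$ they have nonzero components at node 5. So they are checks on the three triples $\{i,j,5\}$. The relation becomes
$$\sum_{i=1}^3v_{4i}C_i+\sum_{r=4}^6\kappa_rC'_r=0 .$$
The preceding argument, with nodes 4 and 5 exchanged, gives $v_{4i}\ne0$ for all $i$.

Thus (4) can be solved for $u$, and $\mathbf H=\mathbf H(\omega)$. This completes part 1 and shows that the image of $\omega\mapsto\mathbf H(\omega)$ has full measure.

By Sard's theorem, almost every $\mathbf H$ is a regular value. The regular points are covered by countably many charts in which the map is a projection $U\times U'\to U$. By Fubini's theorem, almost every point of each $U$ has a preimage in $\Omega$. This proves part 2. ∎

### B. The Backhaul Protocol

In this subsection, signals are polynomials in $\mathbb Z[\omega]$, and their coefficients are the sub-streams. Give $\gamma$ and the ten variables $u$ weight zero. Give each variable $\theta_f$ the weight $\operatorname{wt}(f)$ specified below.

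| Check | Offset $d_r$ | Forms of weight $d_r$ | Forms of weight $6$ |
|---|---|---|---|
| $C_1$ | 5 | $a_1$ | $b_1,\ p_1$ |
| $C_2$ | 4 | $a_2,\ b_2$ | $p_2$ |
| $C_3$ | 3 | $b_3,\ p_3$ | $a_3$ |
| $C_4$ | 2 | $q_{32},\ q_{23}$ | none |
| $C_5$ | 1 | $q_{21},\ q_{12}$ | none |
| $C_6$ | 0 | $q_{13}$ | $q_{31}$ |

The weight of a monomial is the sum of the weights of its factors. Let $g[\sigma]$ be the part of a polynomial $g$ that has weight $\sigma$. It is zero for $\sigma<0$.

**Lemma 2.** Let $x,s\in\mathbb Z[\omega]^5$ have bounded degree and satisfy $\Gamma x=\Gamma's$. Define the fifteen polynomials $f$ by (3). Suppose that node $j$ knows $s_j$ for every $j$. Then a linear protocol with a fixed finite schedule lets every node $j$ learn $x_j$. It transmits only coefficients of the nine polynomials
$$a_1,\ a_2,\ a_3,\ b_1,\ b_2,\ b_3,\ a_2+q_{23},\ a_1+q_{12},\ a_3+q_{31}.\tag{5}$$
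Each coefficient is sent at most once, and only if the weight of its monomial is not divisible by $6$.

*Proof.* The checks hold as polynomial identities, and hence separately in each weight. If node $j$ owns $f$, then
$$f[\sigma]=\theta_f\,x_j[\sigma-\operatorname{wt}(f)]-(\theta'_fs_j)[\sigma].$$
Node $j$ knows the last term. For that node, knowing $f[\sigma]$ is therefore equivalent to knowing $x_j[\sigma-\operatorname{wt}(f)]$.

The protocol runs in steps $\tau=-5,-4,\dots$, up to the largest possible weight of the $x_j$. In step $\tau$, check $C_r$ is used in weight $\sigma=\tau+d_r$, unless $6$ divides $\sigma$, in which case it is skipped. Exactly one check is skipped in each step. We prove by induction that after step $\tau$:

- each node $j$ knows $x_j[\tau']$ for all $\tau'\le\tau$;
- each node $i\in\{1,2,3\}$ knows $a_i[\sigma]$ for all $\sigma\le\tau+d_i$ not divisible by $6$.

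Both statements are trivial for $\tau=-6$.

Consider step $\tau$ and a check $C_r$ that is not skipped. Its terms of weight $6$ in the table involve only $x_j[\tau']$ with $\tau'<\tau$, so their owners know them. If $r\ge4$, then $\sigma\le\tau+2\le(\tau-1)+d_i$ for $i=1,2,3$. Each term $a_i[\sigma]$ in the check is then already known to node $i$. Moreover $(\gamma a_1)[\sigma]=\gamma\,a_1[\sigma]$, since $\gamma$ has weight zero.

The remaining terms are those of weight $d_r$ in the table. They involve the new unknowns $x_j[\tau]$, which link the checks into a path:
$$C_1\ \overset{x_4}{\text{———}}\ C_2\ \overset{x_5}{\text{———}}\ C_3\ \overset{x_3}{\text{———}}\ C_4\ \overset{x_2}{\text{———}}\ C_5\ \overset{x_1}{\text{———}}\ C_6 .$$
Process the checks from the two ends of this path toward the skipped check. When a check is reached, exactly one of its terms is still unknown to its owner. That term is delivered as follows.

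*Checks $C_i$ with $i\le3$.* There are three cases.

- If node 4 lacks its term, node 5 sends $b_i[\sigma]$ to node $i$. Node $i$ computes $a_i[\sigma]=-b_i[\sigma]-p_i[\sigma]$ and sends it to node 4.
- If node 5 lacks its term, node 4 sends $a_i[\sigma]$ to node $i$. Node $i$ computes $b_i[\sigma]$ and sends it to node 5.
- If node $i$ lacks its term, nodes 4 and 5 send it $a_i[\sigma]$ and $b_i[\sigma]$.

In every case $a_i[\sigma]$ and $b_i[\sigma]$ are each sent once, and node $i$ ends up knowing $a_i[\sigma]$.

*Checks $C_4,C_5,C_6$.* One of the two nodes in $\{1,2,3\}$ concerned knows its entire side of the equation in weight $\sigma$. It sends this value to the other node, which subtracts its stored $a$-term and obtains its $q$-term.

The five checks thus deliver all five unknowns $x_j[\tau]$, which completes the induction. Each check is used at most once in each weight, so the transmissions are as stated. ∎

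### C. The Achievability of $\mathsf{DoF}(3/2)=1$

We use a theorem of Kleinbock [9, Theorem 1.1]. Let $f_1,\dots,f_m$ be holomorphic on $\mathbb C^d$, with $1,f_1,\dots,f_m$ linearly independent over $\mathbb R$. Then for almost every $\omega$ and every $v>(m-1)/2$, the inequality $|p+\sum_lq_lf_l(\omega)|\le\|q\|_\infty^{-v}$ has only finitely many integer solutions with $q\ne0$.

Apply this to monomials, and also discard the zeros of all nonzero integer polynomials. We obtain a full-measure set $\Omega\subset\mathbb C^{26}$ with the following property. For $\omega\in\Omega$, $N'\ge2$ and $J=N'^{\,26}$, there is $c_0>0$ such that
$$|g(\omega)|\ge c_0\,\|g\|_\infty^{-J/2}\tag{6}$$
for every nonzero integer polynomial $g$ of degree below $N'$ in each variable. Here $\|g\|_\infty$ is the largest absolute value of a coefficient. By Lemma 1, we may assume that $\mathbf H=\mathbf H(\omega)$ with $\omega\in\Omega$.

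In each channel use, the data of user $j$ is an integer polynomial $\xi_j$ of degree below $N$ in each variable, with coefficients in $[-Q,Q]$. Put
$$x=(\det G')\,\xi,\qquad s=\operatorname{adj}(G')\,G\,\xi .\tag{7}$$
Then $x_j$ depends only on $\xi_j$. Also $s=\mathbf H(\omega)x$, and hence $\Gamma x=\Gamma's$.

The $x_j$, the $s_j$ and the polynomials (5) are combinations of the $\xi_j$ with fixed polynomial coefficients. So for a constant $c$ independent of $N$ and $Q$, they have degree below $N+c$ in each variable and coefficients bounded by $cQ$. Let $N'$ be the least multiple of $6$ with $N'\ge N+c$, and set
$$J=N'^{\,26},\qquad Q=\lfloor P^{1/(J+3)}\rfloor .$$

*Detection.* Choose $c_1$, independent of $Q$, such that always $|x_j(\omega)|\le c_1Q$. Transmitter $j$ sends $\sqrt P\,x_j(\omega)/(c_1Q)$, which meets the power constraint. By (6), distinct polynomials $s_i$ produce noiseless outputs at distance at least
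$$\frac{\sqrt P}{c_1Q}\,c_0(2cQ)^{-J/2}\ge c_2\sqrt Q .$$
All five receivers therefore detect their polynomials $s_i$, except with a probability $p_e$ that tends to zero as $P\to\infty$.

The receivers then run Lemma 2, and receiver $j$ obtains $x_j$ and hence $\xi_j$. If a detection error produces an out-of-range value, a default value is used instead. The protocol is run for all channel uses in parallel at the end of the block. Its number of rounds does not depend on $n$, so the channel uses left idle for it cause no loss of rate.

*Rate.* With independent uniform data, each user sees a memoryless channel with symbol error probability at most $p_e$. By Fano's inequality and random outer coding, it achieves the rate $(1-p_e)N^{26}\log(2Q+1)-1$. Its DoF is $N^{26}/(J+3)$, which tends to one as $N\to\infty$.

*Load.* The variable $\theta_{q_{12}}$ has weight one, and $6$ divides $N'$. So exactly $5J/6$ of the $J$ monomials have weight not divisible by $6$. The backhaul carries at most $9\cdot\frac56J$ integers per channel use, each bounded by $cQ$. The load per user is at most
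$$\frac15\cdot\frac{15}2\cdot\frac J{J+3}<\frac32 .$$
This proves Theorem 2. ∎

## V. Cooperation at the Transmitter Side

**Theorem 4.** Theorems 1, 2 and 3 also hold for transmitter cooperation.

The upper bounds are proved in Appendix C.

### A. Channel Model

The backhaul now joins the transmitters. Each symbol sent by transmitter $i$ is a function of $W_i$ and the symbols it received earlier. The codeword $x_i$ is a function of $W_i$ and all the symbols it received. Receiver $i$ decodes from $y_i$ alone. Load and DoF are defined as before.

In a linear alignment scheme, transmitter $i$ computes its backhaul symbols and $x_i$ linearly from its own sub-streams and the symbols it has received. Its sub-streams must be a linear function of $s_i$, and the rank of $s_i$ is again at most $J$.

### B. Achievability

Replace (7) by
$$s=(\det G)\,\xi,\qquad x=\operatorname{adj}(G)\,G'\,\xi .$$
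Again $s=\mathbf H(\omega)x$ and $\Gamma x=\Gamma's$. This time it is transmitter $j$ that knows $s_j$, because $s_j$ depends only on $\xi_j$.

The transmitters run Lemma 2, and transmitter $j$ obtains $x_j$. It sends $\sqrt P\,x_j(\omega)/(c_1Q)$. Receiver $j$ detects $s_j$ by (6) and divides by $\det G$ to recover $\xi_j$. The rate and load calculations of Section IV-C apply unchanged. ∎

## VI. Conclusions

Centralized processing is suboptimal for five users. The tradeoff $\min\{1,\frac12+\frac\alpha3\}$ is achievable and is the best possible for linear alignment. For large odd $K$, however, the total load that any scheme can save at full DoF is $O(1/K)$.

Two questions remain open. The first is whether a nonlinear five-user scheme can reach full DoF at a load between $10/7$ and $3/2$. The second is whether centralized processing can be beaten for some odd $K\ge7$.

## Appendix A. Proof of Theorem 1: Receiver Cooperation Upper Bound

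Let $K=2k+1$ and $P\ge1$, and take $n$ so large that all Fano terms are at most $n$. Constants in $O(n)$ depend only on $\mathbf H$. Write $W=(W_1,\dots,W_K)$ and $Y_i=y_i$. For a set $S$ of nodes, let $M_S$ be all the backhaul symbols received by nodes of $S$, and put $U_S=(Y_S,M_S)$.

For a linear form $f$ on $\mathbb C^K$, let $[f]$ be the sequence $f(x(t))$, $1\le t\le n$, rounded to Gaussian integers. It is a function of $W$. The proof uses only the following four properties.

**(P1)** The $Y_i$ are independent given $W$, and $Y_i$ contains $y_i$. Each symbol sent by node $i$ is a function of $Y_i$ and the symbols that $i$ received earlier.

**(P2)** $I(W;Y_i)\le n\log P+O(n)$.

**(P3)** $H([f]\mid U_S)=O(n)$ for each fixed $f\in\mathcal P_S$.

**(P4)** $H(W\mid y_1,\dots,y_K)=O(n)$.

Property (P1) is part of the model, (P2) follows from the power constraint, and (P4) is Fano's inequality.

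For (P3), Fano's inequality gives $H(W_S|U_S)=O(n)$. From $(x_S,y_S)$ one can estimate the sequence $f(x(t))$ with total mean-square error $O(n)$. The difference between $[f]$ and the rounded estimate is a Gaussian-integer vector with second moment $O(n)$, so it has entropy $O(n)$.

Properties (P2) and (P4), with the conditional independence in (P1), give $\mathsf{DoF}^*\le1$. The key to the other bound is the following lemma.

**Lemma 3.** If $|T|=k-1$ and $j_1,j_2,j_3\notin T$ are distinct, then
$$H(W|U_T)\ge\sum_{l=1}^3H\big(W|U_{T\cup\{j_l\}}\big)-O(n).$$

*Proof.* By (G1) and (G2), there are forms $\phi_1,\phi_2,\phi_3$ that complete a basis of $\mathcal P_T$ to a basis of all forms, with $\phi_m\in\mathcal P_{T\cup\{j_l\}}$ whenever $m\ne l$. Let $\Phi_l=[\phi_l]$ and $\Phi=(\Phi_1,\Phi_2,\Phi_3)$, and let $\Phi_{-l}$ be $\Phi$ without $\Phi_l$.

Let $Z$ consist of the roundings of a basis of $\mathcal P_T$. The pair $(Z,\Phi)$ is a function of $W$, and it determines every $s_i(t)$ to within a bounded error. Hence $I(W;y_1,\dots,y_K|Z,\Phi)=O(n)$. By (P4), $H(W|Z,\Phi)=O(n)$, and then (P3) gives $H(W|U_T,\Phi)=O(n)$.

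Using (P3) once more,
$$\begin{aligned}H(W|U_{T\cup\{j_l\}})&\le H(\Phi_{-l}|U_{T\cup\{j_l\}})+H(\Phi_l|U_T,\Phi_{-l})+H(W|U_T,\Phi)\\&=H(\Phi_l|U_T,\Phi_{-l})+O(n).\end{aligned}$$
Finally, the chain rule gives $\sum_lH(\Phi_l|U_T,\Phi_{-l})\le H(\Phi|U_T)\le H(W|U_T)$. ∎

Let $A_j,B_j,D_j,E_j$ be the averages, over all sets $S$ of size $j$, of
$$I(W;U_S),\qquad H(M_S|W,Y_S),\qquad H(M_S|Y_S),\qquad I(W;Y_S),$$
respectively. The chain rule gives
$$A_j+B_j=D_j+E_j.\tag{8}$$
For each of the four quantities, we bound three times its value at $k$ minus its value at $k-1$.

*The term $A$.* Averaging Lemma 3 gives
$$3A_k-A_{k-1}\ge2H(W)-O(n).\tag{9}$$

*The term $B$.* Let $|T|=k-1$. Given $(W,Y_T)$, the $k+2$ variables $Y_j$ with $j\notin T$ are independent. Therefore
$$\sum_{j\notin T}I(M_T;Y_j|W,Y_T)\le H(M_T|W,Y_T),$$
or equivalently
$$\sum_{j\notin T}H(M_T|W,Y_{T\cup\{j\}})\ge(k+1)H(M_T|W,Y_T).$$
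Since $M_{T\cup\{j\}}$ contains $M_T$, averaging gives $(k+2)B_k\ge(k+1)B_{k-1}$. In particular,
$$3B_k-B_{k-1}\ge0.\tag{10}$$

*The term $E$.* For $i\notin S$, (P1) gives $I(W;Y_i|Y_S)=I(W;Y_i)-I(Y_S;Y_i)$, which is nonincreasing in $S$. So $E_j$ is concave in $j$, with $E_0=0$. It follows that $E_{k-1}\ge\frac{k-1}kE_k$ and $E_k\le kE_1$. By (P2),
$$3E_k-E_{k-1}\le\frac{2k+1}kE_k\le Kn\log P+O(n).\tag{11}$$

*The term $D$.* Order all backhaul symbols $m_e$ consistently with time. Let $M_S^{<e}$ be the part of $M_S$ that precedes $m_e$. In the chain rule
$$H(M_S|Y_S)=\sum_{e\text{ received in }S}H(m_e|Y_S,M_S^{<e}),$$
the terms whose sender lies in $S$ vanish by (P1).

For each $e$, average $H(m_e|Y_S,M_S^{<e})$ over the $j$-sets $S$ that contain the recipient of $m_e$ but not its sender. Let $\Lambda_j$ be the sum of these averages over all $e$. Then
$$D_j=\frac{j(K-j)}{K(K-1)}\,\Lambda_j .$$
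Enlarging $S$ only adds conditioning, so $\Lambda_j$ is nonincreasing in $j$. Also $\Lambda_1\le nKL$, because $M_S^{<e}$ includes all earlier symbols on the link of $m_e$. Since
$$3k(k+1)-(k-1)(k+2)=\frac{K^2+3}2,$$
we obtain
$$3D_k-D_{k-1}\le\frac{K^2+3}{2K(K-1)}\,\Lambda_k\le\frac{K^2+3}{2(K-1)}\,nL.\tag{12}$$

Substituting (9)–(12) into (8) and dividing by $n$ yields
$$2\sum_iR_i\le K\log P+\frac{K^2+3}{2(K-1)}\,L+O(1).$$
Dividing by $2K\log P$ and letting $P\to\infty$ proves Theorem 1. ∎

## Appendix B. Proof of Theorem 3: Linear Alignment Upper Bound

A *circulation* with values in a vector space is a family $(w_{ij})$, indexed by ordered pairs of distinct nodes, with $w_{ji}=-w_{ij}$ and $\sum_jw_{ij}=0$ for every $i$. On five nodes, the circulations with values in $\mathcal W$ form a space of dimension $6\dim\mathcal W$.

**Lemma 4.** For almost every $\mathbf H$, the only $\mathbb C^5$-valued circulation $(\zeta_{ij})$ in which each $\zeta_{ij}$ is annihilated by $\mathcal P_i+\mathcal P_j$ is zero.

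*Proof.* By Lemma 1, we may assume that the checks $C_1,\dots,C_6$ hold with $\gamma\ne1$ and $a_1\ne0$.

For $i\le3$, the form $a_i$ lies in $\mathcal P_4$ and in $\mathcal P_i+\mathcal P_5$, so it vanishes on $\zeta_{i4}$ and $\zeta_{i5}$. Apply alternately the checks $C_5,C_4,C_6$ and the conservation laws at nodes $2,3,1$:
$$a_1(\zeta_{12})=a_2(\zeta_{12})=a_2(\zeta_{23})=a_3(\zeta_{23})=a_3(\zeta_{31})=\gamma a_1(\zeta_{31})=\gamma a_1(\zeta_{12}).$$
Hence $a_1(\zeta_{12})=0$.

The form $a_1$ lies in $\mathcal P_{\{1,4\}}\cap\mathcal P_{\{1,5\}}$ but not in $\mathcal P_1$. By (G2), it lies outside the hyperplane $\mathcal P_{\{1,2\}}$. So every form annihilates $\zeta_{12}$, and $\zeta_{12}=0$. Relabeling the nodes gives the same conclusion for every pair. ∎

Take a linear alignment scheme with $M$ backhaul symbols. We use three facts:

- node $i$ starts with a linear function of $s_i$;
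- node $i$ ends up knowing $x_i$;
- the map $w\mapsto x(w)$ is injective on $\mathcal W$, since the sub-streams can be decoded.

The last fact already gives $\dim\mathcal W\le5J$, so the DoF is at most one.

We now impose linear conditions on a $\mathcal W$-valued circulation. First require $s_i(w_{ij})=0$ for all $i\neq j$. The four vectors $w_{ij}$ at node $i$ sum to zero, so this takes at most $3J$ conditions per node, or $15J$ in all.

Next go through the backhaul symbols in order, maintaining the property that everything node $i$ knows vanishes on all four vectors $w_{il}$. Suppose that node $i$ sends the linear functional $m$ to node $j$. Then $m(w_{ji})=-m(w_{ij})=0$ already holds. By conservation at $j$, two further conditions make $m$ vanish on all four vectors $w_{jl}$.

After at most $15J+2M$ conditions, we have $x_i(w_{ij})=s_i(w_{ij})=0$ for all $i\ne j$. In each channel use, $\zeta_{ij}=x(w_{ij})$ satisfies the hypothesis of Lemma 4. Hence $x(w_{ij})=0$, and so $w_{ij}=0$ for all $i\ne j$. It follows that
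$$6\dim\mathcal W\le15J+2M .$$
Dividing by $30J$ gives $\mathsf{DoF}\le\frac12+\frac\alpha3$. ∎

## Appendix C. Proof of Theorem 4: Transmitter Cooperation Upper Bounds

In Appendix A, redefine $Y_i=(W_i,y_i)$. We check the four properties.

- (P1) holds because the codewords are functions of $W$ and the noises are independent.
- (P2) holds because $I(W;Y_i)\le I(W;y_i)+H(W_i|y_i)$. The first term is at most $n\log\big(1+P(\sum_j|h_{ij}|)^2\big)$, and the second is $O(n)$ by Fano's inequality.
- (P3) holds because $U_S$ determines $x_S$ and contains $y_S$.
- (P4) is again Fano's inequality.

The rest of Appendix A applies unchanged.

In a linear alignment scheme, transmitter $i$ starts with its own sub-streams, which are a linear function of $s_i$. It ends up knowing $x_i$, and $w\mapsto x(w)$ is injective. These are the three facts used in Appendix B, so that proof also applies. ∎
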